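# A short proof of exponential mean multiplicities for semi-arithmetic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Belolipetsky, Cosac, Dória and Teixeira Paula that a semi-arithmetic Fuchsian group of arithmetic dimension at most two with a modular embedding has exponential growth of mean multiplicities in its length spectrum. One argument covers compact and cusped quotients, with or without torsion. It avoids a uniform contraction estimate used in the earlier proofs, which we show is false when there are cusps.

## 1. The theorem

We identify a Fuchsian group with its preimage in $\mathrm{SL}_2(\mathbb R)$. Let $\Gamma$ be such a group, of finite covolume, and let $\Lambda$ be the subgroup generated by $-I$ and the squares of elements of $\Gamma$. Since $\Gamma$ is finitely generated, $\Gamma/\Lambda$ is a finite group of exponent at most $2$. The *invariant trace field* is $K=\mathbb Q(\operatorname{tr}\Lambda)$.

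The group $\Gamma$ is *semi-arithmetic* if $K$ is a totally real number field and all traces of $\Gamma$ are algebraic integers. Order the embeddings $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_n$ of $K$ so that $\sigma_j(\operatorname{tr}\Lambda)$ is unbounded exactly when $j\le r$. The number $r$ is the *arithmetic dimension*.

When $r=2$, write $\sigma=\sigma_2$. A *modular embedding* provides a homomorphism $\rho:\Lambda\to \mathrm{SL}_2(\mathbb R)$ and a holomorphic or antiholomorphic map $F:\mathbb H\to\mathbb H$ such that

$$
\operatorname{tr}\rho(g)=\sigma(\operatorname{tr}g),\qquad F(gz)=\rho(g)F(z)\qquad(g\in\Lambda,\ z\in\mathbb H). \tag{1}
$$

If the given map takes values in the lower half-plane, compose it with complex conjugation.

Let $N(L)$ be the number of primitive closed geodesics of length at most $L$ on $\Gamma\backslash\mathbb H$. Let $\ell_1<\ell_2<\cdots$ be the distinct lengths, and put $N'(L)=\#\{j:\ell_j\le L\}$. A *mean multiplicity* is a continuous function $\mu\geq0$ with

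$$\sum_{\ell_j\le L}\mu(\ell_j)\sim N(L).$$

All constants, including those implied by $\ll$ and $O$, depend only on $\Gamma$ and $F$.

**Theorem.** *Let $\Gamma$ be semi-arithmetic. Suppose that $r=1$, or that $r=2$ and $\Gamma$ admits a modular embedding. Then there is $\eta>0$ such that*

$$N'(L)\ll e^{(1-\eta)L}. \tag{2}$$

*Consequently $\Gamma$ has exponential growth of mean multiplicities. Precisely, for every $0<\kappa<\eta$:*

*(a) $N(L)/N'(L)\ge e^{\kappa L}$ for all large $L$.*

*(b) There is a mean multiplicity with $\mu(L)\ge e^{\kappa L}$ for all $L$, and every eventually nondecreasing mean multiplicity satisfies this inequality for all large $L$.*

We state both forms because a mean multiplicity is not unique: it can be changed freely between consecutive lengths. The ratio in (a) is the quantity estimated in [BCDT].

### Previous work

The arithmetic case $r=1$ follows from Luo and Sarnak [LS] and from Bolte [Bo]. Bogomolny and Schmit [BS] gave numerical and heuristic evidence for some non-arithmetic groups.

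The theorem is the main result of [BCDT]. For cocompact groups, that paper uses the Schwarz–Pick lemma to find $\delta>0$ with

$$|\sigma(\operatorname{tr}g)|\le 2|\operatorname{tr}g|^{1-\delta}\qquad\text{for all hyperbolic }g\in\Lambda. \tag{3}$$

It then counts traces by a norm estimate and a pigeonhole argument over the embeddings of the full trace field. For groups with cusps, it argues for (3) by passing to a torsion-free subgroup and applying the Lang–Schroeder extension of Kirszbraun's theorem to a map into an arithmetic quotient of $\mathbb H\times\mathbb H$.

Zuevsky [Z1] follows the same route, with an equivariant extension argument, and considers $r\ge3$ under an extra hypothesis. In [Z2] he gives further cocompact examples and observes that a strictly contracting equivariant map can replace the holomorphic one.

### What is new

We mark each closed geodesic at unit spacing while it is outside the cusps. If it has many marks, its conjugate trace is small, so there are few possibilities for its length. If it has few marks, it is spelled by a short word, and there are few such words.

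This proof needs no Lipschitz extension theorem, ambient arithmetic quotient or torsion-free subgroup. One trace identity replaces the pigeonhole argument and also settles $r=1$. The cocompact case needs only Lemmas 1 and 2 below.

The proof also closes a gap. Inequality (3) is false for every group with $r=2$ and a cusp (Section 4). To my knowledge, what follows is the first complete proof in that case.

Separating traces by their norms is the idea of [LS]. Applying Schwarz–Pick to modular embeddings goes back to Schmutz Schaller and Wolfart [SW], and the two ideas are combined in [BCDT]. Lemma 3 is an elementary form of the known principle that few geodesics spend most of their time in the cusps [ELMV, Mo]. We use no result from these papers.

## 2. Textbook facts

**(F1) Schwarz–Pick.** A holomorphic or antiholomorphic map $F:\mathbb H\to\mathbb H$ is either an isometry or satisfies $\|dF\|<1$ everywhere, in the hyperbolic metric.

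**(F2) Invariance of $K$** [MR, Theorem 3.3.4]. The traces of any finite-index subgroup of $\Lambda$ generate $K$.

**(F3) Cusps** [Iw, Chapter 2]. There is a $\Gamma$-invariant, locally finite family $\mathcal B$ of disjoint open horodiscs whose complement $X\subset\mathbb H$ is compact modulo $\Gamma$. The stabiliser of each horodisc has the form $\{\pm(I+mU):m\in\mathbb Z\}$ with $U\ne0$ nilpotent. If $\Gamma$ is cocompact, then $\mathcal B$ is empty.

**(F4) Prime geodesic theorem** [Iw, Chapter 10]. $N(L)\sim e^L/L$.

A hyperbolic element $g$ with translation length $\ell(g)$ has $|\operatorname{tr}g|=2\cosh(\ell(g)/2)$, and all other elements have $|\operatorname{tr}g|\le2$. Hence

$$|\operatorname{tr}g|\le 2e^{d(w,gw)/2}\qquad(g\in \mathrm{SL}_2(\mathbb R),\ w\in\mathbb H). \tag{4}$$

Put $o=i\in\mathbb H$ and $|g|=d(o,go)$. The sum of the squares of the entries of $g$ equals $2\cosh|g|$.

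## 3. The proof

### Counting traces

**Lemma 1.** *If $r=1$, then $N'(L)\ll e^{L/2}$. If $r=2$ and $L'\ge0$, then the hyperbolic elements $\gamma\in\Gamma$ with*

$$\ell(\gamma)\le L,\qquad |\sigma(\operatorname{tr}(\gamma^2))|\le 2e^{L'}$$

*have $O(e^{(L+L')/2})$ distinct lengths.*

*Proof.* It suffices to count the positive traces of such elements in one coset of $\Lambda$. Let $g,h$ be two of these elements, with traces $s\ne t$. Since $g^2,h^2,gh,gh^{-1}\in\Lambda$, the numbers

$$s^2=\operatorname{tr}(g^2)+2,\qquad t^2=\operatorname{tr}(h^2)+2,\qquad st=\operatorname{tr}(gh)+\operatorname{tr}(gh^{-1})$$

are integers of $K$. So $(s-t)^2$ is a nonzero integer of $K$. Extending each $\sigma_j$ to $\overline{\mathbb Q}$, we get

$$1\le \bigl|\mathrm{Norm}_{K/\mathbb Q}\bigl((s-t)^2\bigr)\bigr|^{1/2}=|s-t|\prod_{j\ge2}|\sigma_j(s)-\sigma_j(t)|.$$

Now $\sigma_j(s)^2=\sigma_j(\operatorname{tr}(g^2))+2$, and likewise for $t$. Thus the factors with $j>r$ are $O(1)$, and when $r=2$ the factor with $j=2$ is $O(e^{L'/2})$. It follows that $|s-t|\gg1$ if $r=1$, and $|s-t|\gg e^{-L'/2}$ if $r=2$. All the traces lie in $[2,2e^{L/2}]$, which gives both bounds. ∎

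From now until (2) is proved, assume $r=2$.

### Marking a geodesic

Let $\gamma\in\Gamma$ be hyperbolic with $\ell=\ell(\gamma)\ge1$. Parametrise its axis $z(u)$ by arc length, so that $\gamma z(u)=z(u+\ell)$. The axis is connected and is not contained in a horodisc, so it meets $X$.

Choose a maximal $\ell$-periodic subset of $\{u:z(u)\in X\}$ whose points are at least $1$ apart. Call its points $\cdots<u_0<u_1<\cdots$ *marks*. Let $k=k(\gamma)\ge1$ be the number of marks per period, so that $u_{j+k}=u_j+\ell$. Then:

$$\text{if }u_j-u_{j-1}>2,\text{ the arc }z([u_{j-1}+1,\,u_j-1])\text{ lies in a single }B\in\mathcal B. \tag{5}$$

Indeed, this arc is connected, and by maximality it misses $X$.

### Many marks force a small conjugate trace

**Lemma 2.** *There is a constant $c\in(0,1)$ such that $|\sigma(\operatorname{tr}(\gamma^2))|\le 2e^{\ell(\gamma)-ck(\gamma)}$ for every such $\gamma$.*

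*Proof.* Suppose $F$ were an isometry. Then (1) would give $\rho(g)=\pm QgQ^{-1}$ for a fixed $Q\in \mathrm{GL}_2(\mathbb R)$. The sign is a character of $\Lambda$, and $\sigma$ fixes the traces of its kernel. By (F2), $\sigma=\mathrm{id}$, a contradiction.

So $\|dF\|<1$ everywhere, by (F1). This function is continuous and $\Lambda$-invariant, and the closed $1$-neighbourhood of $X$ is compact modulo $\Lambda$. Hence $\|dF\|\le1-c$ on that neighbourhood, for some $c\in(0,1)$.

The segment from $z(u_0)$ to $\gamma^2z(u_0)$ has length $2\ell$. It contains $2k$ non-overlapping unit segments starting at marks, and $F$ shortens each of them by at least $c$. Therefore $\rho(\gamma^2)$ moves $F(z(u_0))$ by at most $2\ell-2ck$. Apply (4) and (1). ∎

If $\Gamma$ is cocompact, then (5) forces $k\ge\ell/2$, and Lemma 1 with $L'=(1-c/2)L$ already gives (2). The next lemma handles cusps.

### Few geodesics have few marks

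**Lemma 3.** *There is a constant $M\ge2$ such that, for every $k$, the elements with $1\le\ell(\gamma)\le L$ and $k(\gamma)=k$ have at most $M^ke^{2L/3}$ distinct lengths.*

*Proof.* Choose $D$ so that every point of $X$ is within $D$ of $\Gamma o$. Let $\mathcal B_0$ be the finite set of horodiscs in $\mathcal B$ within $D+1$ of $o$. Our alphabet is

$$A=\{a\in\Gamma:\ |a|\le 2D+2,\ \text{ or }\ aB=B'\text{ for some }B,B'\in\mathcal B_0\}.$$

By (F3), $A$ is the union of a finite set and finitely many families $\{\pm(I+mU)a_0:m\in\mathbb Z\}$. In each family some matrix entry grows linearly in $m$, so $e^{|a|}\gg m^2$. Since $\sum_{m\ge1} m^{-4/3}$ converges,

$$Z=\sum_{a\in A}e^{-2|a|/3}<\infty.$$

Given $\gamma$, choose $g_0,\dots,g_k\in\Gamma$ with $d(g_jo,z(u_j))\le D$ and $g_k=\gamma g_0$. Put $a_j=g_{j-1}^{-1}g_j$. Then

$$a_1\cdots a_k=g_0^{-1}\gamma g_0,\qquad |a_j|\le u_j-u_{j-1}+2D.$$

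Each $a_j$ lies in $A$. This is clear if $u_j-u_{j-1}\le2$. Otherwise take $B$ from (5). Both $g_j^{-1}B$ and $g_{j-1}^{-1}B$ belong to $\mathcal B_0$, and $a_j$ maps the first to the second.

Thus $\ell(\gamma)$ is determined by a tuple $(a_1,\dots,a_k)\in A^k$ with $\sum|a_j|\le L+2Dk$. Each such tuple contributes at least $e^{-2(L+2Dk)/3}$ to the expansion of $Z^k$. So there are at most $(e^{4D/3}Z)^ke^{2L/3}$ of them. Take $M=e^{4D/3}Z$, which is at least $2$ because $\pm I\in A$. ∎

### Proof of the theorem

Define $\varepsilon\in(0,1)$ by $M^\varepsilon=e^{1/12}$. Only finitely many lengths are less than $1$. Divide the hyperbolic elements with $1\le\ell(\gamma)\le L$ into two classes.

- Those with $k(\gamma)\ge\varepsilon L$ have $O(e^{(1-c\varepsilon/2)L})$ distinct lengths, by Lemma 2 and Lemma 1 with $L'=(1-c\varepsilon)L$.
- Those with $k(\gamma)<\varepsilon L$ have at most $\sum_{k<\varepsilon L}M^ke^{2L/3}\le 2e^{3L/4}$ distinct lengths, by Lemma 3.

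This proves (2) with $\eta=\min(c\varepsilon/2,\,1/4)$. For $r=1$, Lemma 1 gives (2) with $\eta=1/2$.

By (2) and (F4), $N(L)/N'(L)\gg e^{\eta L}/L$, which proves (a).

For (b), start with any mean multiplicity $\mu_0$, for example a piecewise linear interpolation of the actual multiplicities. Since

$$\sum_{\ell_j\le L}e^{\kappa\ell_j}\le e^{\kappa L}N'(L)=o(N(L)),$$

the function $\max(\mu_0(L),e^{\kappa L})$ is again a mean multiplicity. Finally, an eventually nondecreasing mean multiplicity $\mu$ satisfies $\mu(L)N'(L)\ge(1-o(1))N(L)$. Hence $\mu(L)\gg e^{\eta L}/L$ for large $L$. ∎

## 4. Why cusps need a different argument

This section is not used in the proof. Suppose $r=2$ and $\Gamma$ has a cusp. After conjugation, $\Lambda$ contains an element $p=\begin{pmatrix}1&w\\0&1\end{pmatrix}$ with $w\ne0$. Choose $g\in\Lambda$ whose lower-left entry $g_{21}$ is nonzero. Then

$$\operatorname{tr}(p^mg)=\operatorname{tr}g+m\beta,\qquad \beta=wg_{21}=\operatorname{tr}(pg)-\operatorname{tr}g\in K\setminus\{0\}.$$

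So $p^mg$ is hyperbolic for large $m$, its trace is unbounded, and

$$\frac{|\sigma(\operatorname{tr}(p^mg))|}{|\operatorname{tr}(p^mg)|}\longrightarrow\frac{|\sigma(\beta)|}{|\beta|}>0.$$

Hence (3) fails for every $\delta>0$. This contradicts Lemma 3.6 of [BCDT] and the case $r=2$ of Lemma 6.2 of [Z1], in their arXiv versions. The geodesics responsible make one long excursion into a cusp. Our proof counts them by Lemma 3.

## References

[BCDT] M. Belolipetsky, G. Cosac, C. Dória, G. Teixeira Paula, *On multiplicities in length spectra of semi-arithmetic hyperbolic surfaces*, arXiv:2507.00211 (2025).

[BS] E. Bogomolny, C. Schmit, *Multiplicities of periodic orbit lengths for non-arithmetic models*, J. Phys. A 37 (2004), 4501–4526.

[Bo] J. Bolte, *Periodic orbits in arithmetical chaos on hyperbolic surfaces*, Nonlinearity 6 (1993), 935–951.

[ELMV] M. Einsiedler, E. Lindenstrauss, P. Michel, A. Venkatesh, *The distribution of closed geodesics on the modular surface, and Duke's theorem*, Enseign. Math. 58 (2012), 249–313.

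[Iw] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Graduate Studies in Mathematics 53, AMS, 2002.

[LS] W. Luo, P. Sarnak, *Number variance for arithmetic hyperbolic surfaces*, Comm. Math. Phys. 161 (1994), 419–432.

[MR] C. Maclachlan, A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Mathematics 219, Springer, 2003.

[Mo] R. Mor, *Excursions to the cusps for geometrically finite hyperbolic orbifolds, and equidistribution of closed geodesics in regular covers*, arXiv:2003.10797 (2020).

[SW] P. Schmutz Schaller, J. Wolfart, *Semi-arithmetic Fuchsian groups and modular embeddings*, J. London Math. Soc. 61 (2000), 13–24.

[Z1] A. Zuevsky, *Exponential growth of mean multiplicities in length spectra of semi-arithmetic surfaces of higher arithmetic dimension*, arXiv:2608.17604 (2026).

[Z2] A. Zuevsky, *Cocompact semi-arithmetic surfaces of arithmetic dimension two and exponential growth of mean multiplicities*, arXiv:2612.16791 (2026).
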